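\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\hgt}{ht}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cE}{\mathcal E}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\bh}{\mathbf h}
\newcommand{\bg}{\mathbf g}
\newcommand{\bB}{\mathbf B}
\newcommand{\bG}{\mathbf G}
\newcommand{\sln}{\mathfrak{sl}_n}

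\begin{document}

\title[Lattices from the Chinese remainder theorem]{Lattices from the Chinese remainder theorem and the Dirichlet--Minkowski theorem on linear congruences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that, for almost all squarefree moduli $q$, Minkowski's theorem on linear congruences cannot be improved on the points modulo $q$ of any nondegenerate projective variety. The variety may be a curve, or even the set of roots of a polynomial.

This follows from an equidistribution theorem which assumes no algebraic structure. For each prime $p$ choose an arbitrary set of sublattices of index $p$ in $\Z^n$, and intersect them over the primes dividing $q$. If the local sets do not concentrate on two complementary subspaces, and no mass escapes to infinity, then the resulting lattices equidistribute in $\SL(n,\R)/\SL(n,\Z)$ for almost every individual $q$. The proof combines linear dynamics with expansion in finite simple groups.
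\end{abstract}

\maketitle

\section{Introduction}

Minkowski's theorem on linear forms has the following classical consequence for congruences. Throughout, $n\ge2$ and $q$ is squarefree. Points of $\PP^{n-1}$ are written as row vectors.

\subsection*{Minkowski's theorem on linear congruences}
\emph{Let $x\in\PP^{n-1}(\Z/q\Z)$, and let $\alpha_1,\dots,\alpha_n>0$ have product $1$. For $\mu=1$, each of the systems}
\begin{align}
x_1v_1+\dots+x_nv_n\equiv0\pmod q,&\qquad |v_i|\le\mu\alpha_iq^{1/n}\quad(1\le i\le n),\label{eq:primal}\\
y\in\Z x+q\Z^n,&\qquad |y_i|\le\mu\alpha_i^{-1}q^{1-1/n}\quad(1\le i\le n)\label{eq:dual}
\end{align}
\emph{has a nonzero integral solution.}

\medskip
Over the reals, Davenport and Schmidt \cite{DS} asked whether the constant in Dirichlet's theorem can be lowered for the points of a curve. Shah \cite{Sh1,Sh2} proved that it cannot, along any sequence of boxes, at almost every point of an analytic curve lying in no affine hyperplane. Shah and Yang \cite{SY} treated smooth curves. These proofs approximate an expanding curve by its tangents, which are unipotent orbits, and then apply Ratner's theorem.

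We answer the corresponding question for almost all moduli $q$. A curve modulo a squarefree integer has no short arcs, so the approximation by tangents is not available. The method that replaces it applies even to varieties of dimension zero.

Call a subset of $\PP^{n-1}$ over a field \emph{decomposable} if it lies in $\PP(U)\cup\PP(U')$ for two complementary proper subspaces $U,U'$. In particular, subsets of hyperplanes are decomposable. Let $Y\subset\PP^{n-1}$ be a reduced closed subvariety over $\Q$, of pure dimension. We call $Y$ \emph{nondegenerate} if $Y(\overline\Q)$ is indecomposable and no $\Q$-irreducible component of $Y$ lies in a hyperplane. An absolutely irreducible curve lying in no hyperplane is an example.

Given sets $A_p\subset\PP^{n-1}(\F_p)$, one for each prime, put
\[
A_q=\prod_{p\mid q}A_p,\qquad \cQ(Q)=\{q\le Q:\ q\text{ squarefree},\ A_q\ne\emptyset\}.
\]
The sets \emph{attached to $Y$} are the sets of smooth $\F_p$-points of the reductions of $Y$.

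\begin{theorem}\label{thm:dioph}
Let the sets $A_p$ be attached to a nondegenerate variety. Let $0<\theta<1/n$ and $0<\mu<1$. There exist $c>0$ and $\kappa=\kappa(n,\mu)>0$ such that the following holds for $Q\ge3$, uniformly in $\alpha_1,\dots,\alpha_n\ge Q^{\theta-1/n}$ with product $1$. For all $q\in\cQ(Q)$ outside a proportion $O((\log Q)^{-c})$, there are at least $\kappa|A_q|$ points $x\in A_q$ for which neither \eqref{eq:primal} nor \eqref{eq:dual} has a nonzero solution.
\end{theorem}

We obtain this from a statement about the space of lattices, in which the variety no longer appears.

\subsection{Asymptotic equidistribution of congruence lattices}

Let $G=\SL(n,\R)$. Identify $X=G/\SL(n,\Z)$ with the space of lattices in $\R^n$ up to scaling, and let $m_X$ be its invariant probability measure. If $\lambda_1(\Lambda)$ is the length of a shortest nonzero vector, put
\[
\hgt(\Lambda)=\frac{\operatorname{covol}(\Lambda)^{1/n}}{\lambda_1(\Lambda)},\qquad
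\|f\|=\sup_X|f|+\sup_{\Lambda\in X,\ 1\ne\gamma\in G}\frac{|f(\gamma\Lambda)-f(\Lambda)|}{\|\gamma-1\|}.
\]
Matrices carry the operator norm. For $g\in G$ define
\[
\Lambda(q,x)=\{v\in\Z^n:xv\equiv0\bmod q\},\qquad
\Delta_{q,g}=\frac1{|A_q|}\sum_{x\in A_q}\delta_{g\Lambda(q,x)} .
\]

When $A_q$ is all of $\PP^{n-1}(\Z/q\Z)$, the $\Lambda(q,x)$ are the Hecke points of index $q$. Their equidistribution is proved in \cite{COU,GM}, and a related theorem on primitive rational points in \cite{EMSS}. For $n=2$ and prime $q$, Fouvry, Kowalski and Michel \cite{FKM} treated Hecke points weighted by trace functions. Our sets will be much thinner: $A_q$ may have only $(\log q)^{O(1)}$ elements.

The closest earlier results concern tori. Hooley \cite{Ho} proved that the fractions $\nu/q$ equidistribute in $\R/\Z$ as $\nu$ runs over the roots of a polynomial congruence. Kowalski and Soundararajan \cite{KS} showed that this is a general property of sets built by the Chinese remainder theorem, provided that the local sets avoid hyperplanes. These arguments rest on the factorization of Weyl sums over the prime divisors of $q$. Functions on $X$ have no such factorization.

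We make one assumption on the local sets.

\begin{enumerate}
\item[(S)] There are $\eta>0$, $y_0$, and a set $\cS$ of primes with $\sum_{p\in\cS,\,p\le y}\log p\ge\eta y$ for $y\ge y_0$, such that for $p\in\cS$ the set $A_p$ is nonempty and has no decomposable subset with more than $(1-\eta)|A_p|$ points.
\end{enumerate}

For $n=2$ this says that $|A_p|\ge3$ for a positive proportion of primes. For any $n$, a set of $n+1$ points in general position qualifies. The following analogue on $X$ of the theorem of Kowalski and Soundararajan is our main result.

\begin{theorem}\label{thm:main}
Let $A_p\subset\PP^{n-1}(\F_p)$ be arbitrary sets satisfying \textup{(S)}, and let $0<\theta<1/n$. There is $c=c(n,\eta)>0$ such that for $Q\ge3$, $g\in G$ with $\|g\|\le Q$, and $\|f\|<\infty$,
\begin{equation}\label{eq:main}
\frac1{|\cQ(Q)|}\sum_{q\in\cQ(Q)}\Bigl|\int f\,d\Delta_{q,g}-\int f\,dm_X\Bigr|\ll\|f\|\Bigl(E\bigl(e^{(\log Q)^c}\bigr)+\frac1{\log Q}\Bigr)^c,
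\end{equation}
where
\[
E(H)=\sup_{Q^{1-\theta}\le R\le Q}\ \frac1{|\cQ(R)|}\sum_{q\in\cQ(R)}\Delta_{q,g}\{\hgt>H\}.
\]
The implied constant depends only on $n,\eta,y_0,\theta$.
\end{theorem}

Thus under (S) the only obstruction to equidistribution is escape of mass, and it must be rapid escape. Neither (S) nor the term $E$ can be omitted; see \S\ref{sec:deduction}. The theorem says nothing about prime moduli, since the proof uses small prime factors of $q$.

\subsection{Some applications}

\begin{theorem}\label{thm:var}
Suppose that one of the following holds.
\begin{enumerate}
\item[(a)] The $A_p$ are attached to a nondegenerate variety.
\item[(b)] The $A_p$ are nonempty, and for some constant $C$ every hyperplane contains at most $C|A_p|/p$ points of $A_p$.
\end{enumerate}
Let $0<\theta<1/n$. Then for some $c>0$ the left side of \eqref{eq:main} is $O(\|f\|(\log Q)^{-c})$, uniformly for $\|g\|\le Q^{1/n-\theta}$.
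\end{theorem}

In the next two statements, ``almost all'' means outside a proportion $o(1)$ of $\cQ(Q)$ as $Q\to\infty$.

\begin{corollary}\label{cor:roots}
Let $\varphi\in\Z[t]$ have degree at least $3$, no repeated root and no rational root. As $q\to\infty$ through almost all squarefree moduli at which $\varphi$ has a root, the sets
\[
\Bigl\{\frac{\nu+i}q:\ \nu\bmod q,\ \varphi(\nu)\equiv0\bmod q\Bigr\}
\]
equidistribute on the modular surface. If $\varphi$ is irreducible of degree greater than $n$, the same holds in $X$ for the lattices $\Lambda(q,(1,\nu,\dots,\nu^{n-1}))$.
\end{corollary}

The bound on the degree is sharp. In degree $n$ the lattices are ideals in a fixed number field; see \cite{We} for this correspondence.

\begin{corollary}\label{cor:small}
In the situation of Theorem~\ref{thm:var} there is $c>0$ such that, for almost all $q\in\cQ(Q)$, some $x\in A_q$ admits a nonzero $y\in\Z x+q\Z^n$ with $\|y\|\le q^{1-1/n}(\log q)^{-c}$.
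\end{corollary}

\subsection{On the proof}

We impose the congruences one prime at a time and follow a reduced basis $B$ of the resulting lattice. Suppose that the last prime is $\ell$, and that just before it the row $x_\ell B$ is equidistributed modulo $\ell$, independently of the shape of the lattice. Then the last step acts as a full Hecke operator, however small $A_\ell$ is. So we must show that the product of the transition matrices between successive bases mixes modulo $\ell$.

Linear dynamics shows that these matrices avoid hypersurfaces. Here Lemma~\ref{lem:basic} plays the part of the basic lemmas of \cite{Sh1,Sh2}. The method of Bourgain and Gamburd \cite{BG} then gives a spectral gap for most $\ell$. We pass to ``most primes'' by the principle of Gallagher's larger sieve \cite{Ga}; compare \cite{BrG}. The transition matrices are not independent, and we decouple them by random sampling, in the spirit of dependent random choice and of \cite{CS}.

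\section{Deduction of Theorem~\ref{thm:dioph} from Theorem~\ref{thm:var}}\label{sec:deduction}

Take $g=\operatorname{diag}(\alpha_1^{-1},\dots,\alpha_n^{-1})$, so that $\|g\|\le Q^{1/n-\theta}$. The dual of $\Lambda(q,x)$ is $q^{-1}(\Z x+q\Z^n)$. Hence \eqref{eq:primal} and \eqref{eq:dual} are both insoluble exactly when the unimodular lattice $q^{-1/n}g\Lambda(q,x)$ and its dual both meet $[-\mu,\mu]^n$ only in $0$. This condition defines an open subset of $X$ containing $\Z^n$. Fix a smooth nonzero $f$ with $0\le f\le1$, compactly supported in that set. Theorem~\ref{thm:var} and Markov's inequality give Theorem~\ref{thm:dioph} with $\kappa=\frac12\int f\,dm_X$. \qed

\begin{proof}[Proof of the corollaries]
The variety $\{(1:-\nu):\varphi(\nu)=0\}$ is nondegenerate, and $\Lambda(q,(1,-\nu))$ is the lattice $\Z q+\Z(\nu+i)$. If $\varphi$ is irreducible of degree greater than $n$, the points $(1:\nu:\dots:\nu^{n-1})$ are in general position by Vandermonde's determinant, so they too form a nondegenerate variety. Multiple roots occur modulo only finitely many primes, and the proof of Theorem~\ref{thm:var} is unaffected by changing finitely many $A_p$. A diagonal argument over a countable dense family of test functions gives Corollary~\ref{cor:roots}.

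For Corollary~\ref{cor:small}, let $f(\Lambda)$ be $\log(\epsilon/\lambda_1(\Lambda^*))$ truncated to $[0,1]$, where $\Lambda$ is unimodular and $\Lambda^*$ is its dual. Then $\|f\|\ll1$ and $\int f\,dm_X\gg\epsilon^n$. Take $g=1$ and let $\epsilon$ be a small negative power of $\log Q$.
\end{proof}

\subsection*{Necessity of the hypotheses}
Suppose that $Y(\overline\Q)$ is decomposable. The matrices $J$ having every point of $Y$ as an eigenvector form a vector space defined over $\Q$, and it contains a nonscalar matrix. Choose such a $J$ integral and divisible by the finitely many primes of bad reduction. Then $J\Lambda(q,x)\subset\Lambda(q,x)$ for all $q$ and $x\in A_q$. So all these lattices lie in one closed null subset of $X$.

Next let $n=2$ and $A_p=\{(1:0),(0:1),(1:1)\}$. Then (S) holds. A positive proportion of $q$ have a prime factor $p>q^{2/3}$. For these, every $\Lambda(q,x)$ contains a nonzero vector of length $O(q/p)$, and so has height $\gg q^{1/6}$.

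\section{Nondivergence of congruence lattices}

For any set $\mathcal P$ of primes, the number of squarefree $q\le R$ composed of primes in $\mathcal P$ is
\[
\ll\frac R{\log R}\prod_{p\in\mathcal P,\ p\le R}\Bigl(1+\frac1p\Bigr).
\]
Under (S) the reverse inequality holds for $\mathcal P=\{p:A_p\ne\emptyset\}$. See \cite{HR} and \cite[\S3]{KS}. Consequently
\begin{equation}\label{eq:count}
|\cQ(Q)|\gg Q/\log Q,\qquad |\cQ(Q/s)|\ll|\cQ(Q)|/s\quad(1\le s\le\sqrt Q),
\end{equation}
and for every $I\subset\cS\cap[1,Q]$,
\begin{equation}\label{eq:miss}
|\{q\in\cQ(Q):q\text{ has no prime factor in }I\}|\ll|\cQ(Q)|\exp\Bigl(-\sum_{p\in I}\frac1p\Bigr).
\end{equation}

\begin{proposition}\label{prop:nondiv}
Assume \textup{(S)}. Suppose that there are a constant $C$ and a polynomial $\Pi\in\Z[v_1,\dots,v_n]$, with no zero in $\Z^n\smallsetminus\{0\}$, such that
\begin{equation}\label{eq:N}
|\{x\in A_p:xv\equiv0\bmod p\}|\le C|A_p|/p\qquad\text{whenever }p\nmid\Pi(v).
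\end{equation}
If $\|g\|\le Q^{1/n-\theta}$ and $1\le H\le Q^{\theta/6}$, then $E(H)\ll(\log Q)^{O(1)}H^{-n}$.
\end{proposition}

\begin{proof}
Let $Q^{1-\theta}\le R\le Q$ and $q\le R$. If $\hgt(g\Lambda(q,x))>H$, then $\Lambda(q,x)$ has a nonzero point in the ellipsoid $\mathcal B=\{v:\|gv\|\le R^{1/n}/H\}$. This ellipsoid has volume $O(RH^{-n})$. It contains the ball of radius $Q^{\theta/3}$ and lies in a ball of radius $Q^{O(1)}$. For each integral $v\ne0$, \eqref{eq:N} gives
\[
\sum_{q\in\cQ(R)}\frac{|\{x\in A_q:v\in\Lambda(q,x)\}|}{|A_q|}\le2^{\omega(\Pi(v))}\prod_{p\le Q}\Bigl(1+\frac Cp\Bigr),
\]
where $\omega$ counts distinct prime factors.

For nonzero $v\in\mathcal B\cap\Z^n$, only $O(1)$ prime factors of $\Pi(v)$ exceed $Q^{\theta/6}$. The others can be split into $O(1)$ groups, each with product at most $Q^{\theta/3}$. Hence $2^{\omega(\Pi(v))}\ll O(1)^{\omega(s)}$ for some squarefree $s\le Q^{\theta/3}$ dividing $\Pi(v)$. A given such $s$ divides $\Pi(v)$ for $\ll O(1)^{\omega(s)}\operatorname{vol}(\mathcal B)/s$ points $v\in\mathcal B\cap\Z^n$. Therefore $\sum_v2^{\omega(\Pi(v))}\ll(\log Q)^{O(1)}RH^{-n}$. Divide by $|\cQ(R)|$ and use \eqref{eq:count}.
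\end{proof}

We record a criterion for decomposability. Suppose that a set $F\subset\PP^{n-1}$ contains a basis $x_1,\dots,x_n$. Join $i\ne j$ by an edge if some point of $F$ has nonzero $i$th and $j$th coordinates in this basis. Then \emph{$F$ is indecomposable if and only if this graph is connected}. Indeed, the subspaces in any decomposition of $F$ must be spanned by basis vectors.

\begin{proof}[Proof of Theorem~\ref{thm:var}, assuming Theorem~\ref{thm:main}]
It suffices to verify (S) and \eqref{eq:N}. In case (b), a decomposable set lies in two hyperplanes, and we may take $\Pi=\sum v_i^2$.

In case (a), choose $n$ linearly independent points $\xi$ on each $\Q$-component $Y'$ of $Y$. Choose also a finite indecomposable subset $F\subset Y(\overline\Q)$. Let $\mathbb K$ be a Galois number field over which these points and all geometric components of $Y$ are defined, and give the points integral coordinates. Put
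\[
\Pi(v)=\prod_{Y'}\sum_{\xi\in Y'}N_{\mathbb K/\Q}(\xi v)^2 .
\]
Let $p$ be large. If $A_p\ne\emptyset$, the geometric component through a smooth rational point is defined over $\F_p$. Then $|A_p|\gg p^{\dim Y}$ by the Lang--Weil estimate. Every geometric component of $Y'$ contains a conjugate of each $\xi\in Y'$. So if $p\nmid\Pi(v)$, no geometric component of the reduction lies in the hyperplane $xv=0$. That hyperplane then contains $O(p^{\dim Y-1})$ points of $A_p$. This proves \eqref{eq:N}, small primes being absorbed in $C$.

Let $\cS$ consist of the large primes which split completely in $\mathbb K$. For $p\in\cS$, each geometric component contains a positive proportion of $A_p$. By the criterion above, $F$ stays indecomposable on reduction. Hence any two complementary subspaces fail to contain some component, and meet it in $O(p^{\dim Y-1})$ points. This proves (S).
\end{proof}

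The rest of the paper proves Theorem~\ref{thm:main}. We shall bound a second moment, so we work with pairs of lattices. Bold letters denote pairs, such as $\bx=(x,x')$ and $\bh=(h,h')$. We put $\|\bh\|=\max(\|h\|,\|h'\|)$, $\bG=\SL(n,\Q)^2$ and $\Omega_p=\PP^{n-1}(\F_p)^2$.

\section{Linear dynamics of the transition matrices}

A \emph{tensor of order $a+b\ge1$} is an element $w$ of $(\Z^n)^{\otimes a}\otimes(\Z^n)^{\otimes b}\otimes\Z^r$, or of the corresponding space over a field. A pair $\bh$ acts by $h^{\otimes a}\otimes h'^{\otimes b}\otimes1$. We use Euclidean norms. An \emph{$s$-fold contraction of $w$ at $\bx$} is obtained by choosing $s$ of the $a+b$ factors, and applying $x$ to those chosen in the first group and $x'$ to those in the second.

\begin{lemma}\label{lem:basic}
Work over a field of characteristic $0$ or greater than $n$. Let $F,F'\subset\PP^{n-1}$ be indecomposable and let $w\ne0$. Suppose that for $s>(a+b)/n$, all $s$-fold contractions of $w$ vanish at all points of $F\times F'$. Then $w$ is annihilated by $\sln\oplus\sln$. Moreover $(a+b)/n$ is an integer, and some $(a+b)/n$-fold contraction is nonzero at some point of $F\times F'$.
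\end{lemma}

\begin{proof}
Choose bases $(x_i)$ in $F$ and $(x_j')$ in $F'$, and expand $w$ in the dual bases $(e_i)$ and $(e'_j)$. Consider a monomial occurring in $w$, in which $e_i$ appears $a_i$ times and $e'_j$ appears $b_j$ times. The hypothesis gives $a_i+b_j\le(a+b)/n$ for all $i,j$. Averaging over $i,j$ forces equality, so $a_i=a/n$ and $b_j=b/n$. This gives the last assertion. It also shows that the matrix $e_jx_j-\frac1n$, in the first copy of $\sln$, annihilates $w$.

Let $x=\sum c_lx_l\in F$ have $c_ic_j\ne0$ with $i\ne j$. Replace $x_i$ by $x$ in the basis. The vector dual to $x_j$ becomes $e_j-(c_j/c_i)e_i$. Applying the preceding conclusion to both bases and subtracting, we find that $e_ix_j$ annihilates $w$. The graph of $F$ is connected, so these matrices generate $\sln$. The same argument applies to the second copy.
\end{proof}

\subsection{Notation and set up}
Let $U_{a,b}$ be the space of rational forms $\psi(\bx)$ of bidegree $(a,b)$, with the action $(\bh\psi)(\bx)=\psi(\bx\bh)$. We view it as a space of symmetric tensors. It is an irreducible $\bG$-module.

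Let $U_*$ be the span of the matrices $h^{\otimes n}\otimes h'^{\otimes n}$, with the action by left multiplication. It is a space of tensors of order $2n$. Its dual is the space of forms $\Phi(\bh)$ of bidegree $(n,n)$ in the matrix entries, which we call \emph{test forms}. A test form vanishing on $\bG$ is zero, so the identity matrix generates $U_*$ as a $\bG$-module.

Put $D=\dim U_*$. Let $\mathcal U$ consist of $U_*$ and the $U_{a,b}$ with $1\le a+b\le2nD$, and let $d$ be the largest of their dimensions. Set
\[
k=2nDd,\qquad \epsilon=\frac1{2n(k+1)} .
\]

Let $p$ be prime and $\bx\in\Omega_p$. A \emph{short basis} at $(p,\bx)$ is a pair $\bh$ whose columns are bases of $\Lambda(p,x)$ and $\Lambda(p,x')$, with $\|\bh\|\le p^{1/n+\epsilon}$. A primitive integral tensor $w$ is \emph{trapped} at $(p,\bx)$ if $\bh w'\in\Q w$ for some short basis $\bh$ and some primitive integral tensor $w'$ with $\|w'\|\le p^\epsilon$.

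\begin{lemma}\label{lem:trap}
Let $w$ be a primitive integral tensor of order $a+b\le k$ which is not fixed by $\bG$.
\begin{enumerate}
\item[(a)] Let $p$ be large in terms of $n$. Let $A,A'\subset\PP^{n-1}(\F_p)$ be nonempty sets with no decomposable subset of relative size greater than $1-\eta$. Then $w$ is trapped at $(p,\bx)$ for a proportion at most $1-\eta'$ of $\bx\in A\times A'$, where $\eta'=\eta^{4n}/(4n^2)$.
\item[(b)] There is a nonzero integral bihomogeneous form $\psi_w$, of total degree in $[1,a+b]$ and norm $O(\|w\|)$, with the following property. If $w$ is trapped at $(p,\bx)$, then $\psi_w(\bx)\equiv0\bmod p$ and $\|w\|\le p^k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $w$ is trapped at $(p,\bx)$. Since $\bh$ is integral and invertible over $\Z[1/p]$, we have $\bh w'=\pm p^ew$ with $e\ge0$. Taking norms,
\begin{equation}\label{eq:norm}
p^e\|w\|\le p^{(a+b)/n+1/(2n)} .
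\end{equation}
Hence $e\le(a+b)/n$ and $\|w\|\le p^k$. As $\bx\bh\equiv0\bmod p$, every $s$-fold contraction of $\bh w'$ at an integral lift of $\bx$ is divisible by $p^s$. So the $s$-fold contractions of $w$ at $\bx$ vanish modulo $p$ for all $s>e$.

By Lemma~\ref{lem:basic} over $\Q$, some $s$-fold contraction of $w$ with $s>(a+b)/n$ is not identically zero as a function of $\bx$. A nonzero coordinate of it is the form required in (b).

For (a), suppose that $w$ is trapped at every point of $F\times F'$, with $F,F'$ indecomposable. By Lemma~\ref{lem:basic} over $\F_p$, we have $e=(a+b)/n$ at one of these points. So $\|w\|\le p^{1/(2n)}$ by \eqref{eq:norm}. The same lemma shows that each off-diagonal matrix unit in $\sln\oplus\sln$ sends $w$ to a multiple of $p$. The image has norm at most $k\|w\|<p$, so it is zero. Thus $\bG$ fixes $w$, a contradiction.

Now $2n$ independent uniform points of $A$ form an indecomposable set with probability at least $\eta^{2n}$. Indeed, until that happens, each new point has probability at least $\eta$ of enlarging the span or, once the span is full, of joining two components of the graph. Sample $F\subset A$ and $F'\subset A'$ in this way. If the proportion in (a) exceeded $1-\eta'$, then $w$ would be trapped on all of $F\times F'$ with probability greater than $1-\eta^{4n}$. This contradicts the preceding paragraph.
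\end{proof}

\subsection{Paths which stay in a hyperplane}
Fix a constant $M$, sufficiently large in terms of $n$. A \emph{path} of length $t$ is a sequence $(p_i,\bx_i,\bh_i)_{i\le t}$ in which $\bh_i$ is a short basis at $(p_i,\bx_i)$, the primes are large in terms of $n$, and $p_{i+1}\le p_i^{1/M}$.

\begin{lemma}\label{lem:tree}
Let $U\in\mathcal U$ and let $\lambda\ne0$ be a linear functional on $U$. Let $\cE$ be a set of paths of length $t$. Suppose that for each path in $\cE$ there is an integral $\psi\in U$, which may depend on the path, such that
\[
\psi\text{ generates the $\bG$-module }U,\qquad \|\psi\|\le p_t^{1/M},\qquad \lambda(\bh_1\cdots\bh_t\psi)=0 .
\]
Then to each initial segment of a path in $\cE$ one can attach a primitive tensor of order at most $k$, not fixed by $\bG$, with the following property. Along any path in $\cE$, for all but fewer than $\dim U$ indices $i$, the tensor attached to the first $i-1$ steps is trapped at $(p_i,\bx_i)$. If $U=U_*$, these tensors have order at most $2nD$.
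\end{lemma}

\begin{proof}
Fix a choice of $\psi$ for each path. For an initial segment $\sigma$ of length $i$, let $V_\sigma$ be the span of the vectors $\bh_{i+1}\cdots\bh_t\psi$ over the paths in $\cE$ which extend $\sigma$. Since $\lambda(\bh_1\cdots\bh_iV_\sigma)=0$, this is a proper subspace of $U$. It contains a generator of $U$, because each $\bh_j$ normalizes $\bG$. So it is not $\bG$-invariant. Attach to $\sigma$ a primitive antisymmetric tensor $w_\sigma$ spanning the top exterior power of $V_\sigma$.

For $i\ge1$ the space $V_\sigma$ is spanned by integral vectors of norm $O(p_i^{O(1/M)})$. Therefore $\|w_\sigma\|\le p_i^\epsilon$. If $\sigma^-$ is $\sigma$ with its last step removed, then $\bh_iV_\sigma\subset V_{\sigma^-}$. Along a path this inclusion is strict fewer than $\dim U$ times. At every other step $\bh_iw_\sigma\in\Q w_{\sigma^-}$, so $w_{\sigma^-}$ is trapped.
\end{proof}

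\section{Expansion modulo a prime}

Let $\ell$ be a prime, large in terms of $n$, and let $L=\PSL(n,\F_\ell)$. We use the following results.

\begin{enumerate}
\item[(P)] \cite{PS}, see also \cite{BGT}. If $A$ generates $L$, then $A^3=L$ or $|A^3|\gg|A|^{1+c}$. The constants depend only on $n$.
\item[(B)] \cite[Lemma 1.4.1]{Tao}. Let $\nu$ be a symmetric probability measure on a finite group, and let $R\ge2$. If $\|\nu*\nu\|_2>\|\nu\|_2/R$, there is an $R^{O(1)}$-approximate subgroup $A$ with $|A|\le R^{O(1)}\|\nu\|_2^{-2}$ and $\nu(\gamma A)\ge R^{-O(1)}$ for some $\gamma$. Here $\|\cdot\|_2$ refers to counting measure. An $R$-approximate subgroup is a symmetric set $A\ni1$ such that $A^2$ is covered by $R$ translates of $A$.
\item[(N)] \cite{No}. If the logarithms of the unipotent elements of a subgroup of $\SL(n,\F_\ell)$ span $\sln(\F_\ell)$, then the subgroup is $\SL(n,\F_\ell)$.
\end{enumerate}

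A probability measure $\nu$ on $\GL(n,\F_\ell)^2$ acts on functions on $\Omega_\ell$ by $(\nu\Psi)(\by)=\sum_\bh\nu(\bh)\Psi(\by\bh)$. Let $\rho_\ell(\nu)$ be its operator norm on the functions of mean zero in $L^2(\Omega_\ell)$. The next proposition is a version of the argument of \cite{BG}.

\begin{proposition}\label{prop:gap}
There is $\delta=\delta(n)>0$ such that $\rho_\ell(\nu)\le\ell^{-\delta}$ whenever $\nu\{\Phi=0\}\le\ell^{-1/(2D)}$ for every nonzero test form $\Phi$ over $\F_\ell$.
\end{proposition}

\begin{proof}
We first show that in $\PGL(n,\F_\ell)^2$ every coset of a proper subgroup $\Gamma<L^2$ lies in the zero sets of $O(1)$ nonzero test forms.

Suppose that a projection of $\Gamma$, say the first, is proper. Let $\Gamma_1$ be its preimage in $\SL(n,\F_\ell)$. We claim that $\Gamma_1$ has bounded order or normalizes a nonzero proper subspace of $\sln(\F_\ell)$. If $\ell$ divides $|\Gamma_1|$, this follows from (N). Otherwise Jordan's theorem gives a normal abelian subgroup of bounded index. If that subgroup is not scalar, the trace zero part of its span is such a subspace.

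In the bounded case, each element of the coset lies on a hyperplane in the entries of $h$, and hence on a test form. In the other case the coset satisfies an equation $\lambda(h\xi\operatorname{adj}(h))\det h'=0$, where $0\ne\xi\in\sln$ and $\lambda$ is a nonzero functional on $\sln$. This form is nonzero, because $\sln(\F_\ell)$ is an irreducible $L$-module.

If both projections are onto, Goursat's lemma shows that $\Gamma$ is the graph of an automorphism of $L$. Every automorphism is a conjugation by $\PGL(n,\F_\ell)$, possibly composed with the inverse transpose. So the coset lies in $\{h'\propto\gamma h\gamma'\}$ or in $\{{}^th\gamma h'\propto\gamma'\}$, for fixed invertible $\gamma,\gamma'$. Each of these sets satisfies a nonzero bilinear equation, whose $n$th power is a test form.

Thus $\nu$ gives mass $O(\ell^{-1/(2D)})$ to each such coset. Split $\nu$ over the at most $n^2$ cosets of $L^2$, and discard the pieces of mass below $\ell^{-1/(4D)}$. Normalize a remaining piece to a probability measure $\nu'$. Let $\nu_0$ be the law of $\bh_1^{-1}\bh_2$ for independent $\bh_1,\bh_2$ with law $\nu'$. Then $\nu_0$ is symmetric and supported on $L^2$, and $\rho_\ell(\nu_0)=\rho_\ell(\nu')^2$. It and its convolution powers give mass $O(\ell^{-1/(4D)})$ to cosets of proper subgroups.

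Fix a small $\epsilon_1>0$. After $O(1/\epsilon_1)$ squarings we reach $\nu_1=\nu_0^{*s}$ with $\|\nu_1*\nu_1\|_2>\ell^{-\epsilon_1}\|\nu_1\|_2$. Let $A$ be given by (B). By the bound on cosets, $A$ generates $L^2$, and both its projections have at least $\ell^{1/(8D)}$ elements. By (P), a bounded power $A_1$ of $A$ projects onto both factors.

The set $A_1^3$ contains some $(1,\gamma)$ with $\gamma\ne1$, since otherwise $A_1$ would be the graph of a homomorphism. So $A_1^5$ contains the conjugacy class of $(1,\gamma)$. This class has at least $\ell$ elements and generates $1\times L$. By (P) again, $A^{O(1)}=L^2$, with an exponent independent of $\epsilon_1$. Hence $|A|\ge\ell^{-O(\epsilon_1)}|L|^2$. For small $\epsilon_1$ this gives $\|\nu_1\|_2^2\le\ell^{1/2}|L|^{-2}$.

Nontrivial representations of $L^2$ have dimension at least $(\ell-1)/2$, and $L^2$ is transitive on $\Omega_\ell$. Plancherel's formula therefore gives $\frac{\ell-1}2\rho_\ell(\nu_0)^{2s}\le\ell^{1/2}$. As $s$ is bounded, the proposition follows.
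\end{proof}

\begin{corollary}\label{cor:gap}
Let $P$ be large. Let $\nu$ be a probability measure on pairs of integral matrices of norm at most $Q$, whose determinants have no prime factor in $(P,2P]$. Suppose that $\nu\{\Phi=0\}\le1/(4DP)$ for every nonzero rational test form $\Phi$. Then $\rho_\ell(\nu)\le\ell^{-\delta}$ for all but $O(P^{1/2}\log Q)$ primes $\ell\in(P,2P]$.
\end{corollary}

\begin{proof}
Evaluate the $D$ monomials of bidegree $(n,n)$ at $D$ independent samples from $\nu$, and let $\Theta$ be the resulting determinant. Each row lies in the span of the earlier ones with probability at most $1/(4DP)$. So $\Pr(\Theta=0)\le1/(4P)$. If the hypothesis of Proposition~\ref{prop:gap} fails at $\ell$, then $\Pr(\ell\mid\Theta)>\ell^{-1/2}$, and hence $\Pr(\ell\mid\Theta,\ \Theta\ne0)\gg P^{-1/2}$. A nonzero $\Theta$ has $O(\log Q)$ prime factors. Summing over $\ell$ gives the result.
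\end{proof}

We also need the full Hecke operator $\mathcal T_\ell$, which averages over all sublattices of index $\ell$. Its norm on the functions of mean zero in $L^2(X)$ is $O(\ell^{-c})$ for some $c=c(n)>0$; see \cite{COU,GM}. It commutes with $G$, so $\|\mathcal T_\ell f\|\le\|f\|$. For $r\le1$, the orbit of $\Lambda$ under the $r$-ball in $G$ has measure $\gg(r/\hgt\Lambda)^{O(1)}$. Comparing the $L^2$ norm with the value at $\Lambda$, we get, for some $c_0=c_0(n)>0$,
\begin{equation}\label{eq:hecke}
\Bigl|\mathcal T_\ell f(\Lambda)-\int f\,dm_X\Bigr|\ll\|f\|\,\hgt(\Lambda)^{O(1)}\ell^{-c_0}.
\end{equation}

\section{Behaviour near hypersurfaces and the proof of Theorem~\ref{thm:main}}

We may assume that $f$ is real, $\int f\,dm_X=0$, $\|f\|\le1$, and $Q$ is large. Enlarge $M$ so that $\eta\log M\ge4$. Put
\[
K=\lceil(n+1)/\delta\rceil,\quad m=KD,\quad T=\log Q,\quad u=T^{1/(20m+20)},\quad H=e^{\sqrt u}.
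\]
Let $J\ge1$ be an integer with $M^{4J+1}\le u$. In particular $1/u\le e^{-J}$.

Choose $q\in\cQ(Q)$ uniformly, and then $\bx=(x,x')\in A_q^2$ uniformly. Put
\[
\Xi=f(g\Lambda(q,x))\,f(g\Lambda(q,x')).
\]
Then $\EE\,\Xi$ is the mean square of $\int f\,d\Delta_{q,g}$. We shall prove that
\begin{equation}\label{eq:goal}
\EE\,\Xi\ll e^{-c_1J}+e^{C_1J}E(H),
\end{equation}
where $c_1,C_1>0$ depend only on $n$ and $\eta$. The theorem follows from this and the Cauchy--Schwarz inequality, on taking $J=\lfloor-c_2\log(E(H)+1/T)\rfloor$ with $c_2$ small. If this value of $J$ is less than $1$, the theorem is trivial.

\subsection{Factoring the modulus}
Let $t_i=u^{10(m+1-i)}$ for $1\le i\le m$, and $t_{m+1}=u$. Consider the disjoint sets
\begin{align*}
I_i&=\{p\in\cS:\ t_i<\log p\le e^Jt_i\}&&(1\le i\le m+1),\\
I'_j&=\{p\in\cS:\ M^{2j}\sqrt T<\log p\le M^{2j+1}\sqrt T\}&&(1\le j\le2J).
\end{align*}
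By (S) and partial summation, $\sum_{I_i}1/p\ge\eta J-1$ and $\sum_{I'_j}1/p\ge3$. Discard $q$ unless it has a prime factor in every $I_i$ and in at least $J$ of the $I'_j$. By \eqref{eq:miss} this loses probability $O(e^{-\eta J}+4^Je^{-3J})$.

For each $i$, choose $p_i$ uniformly among the prime factors of $q$ in $I_i$, as in Ramar\'e's identity. Write $q=q_0p_1\cdots p_{m+1}$. The probability of a tuple $(q_0,p_1,\dots,p_{m+1})$ with product at most $Q$ then depends only on $q_0$.

Cut $(1,\infty)$ into intervals of the form $(P,Pe^{1/T^2}]$. A \emph{cell} is a choice of $q_0$ together with one such interval for each $i$, with left endpoint $P_i$. In the cell, $p_i$ ranges over the primes of $I_i$ in the $i$th interval which do not divide $q_0$. We discard two kinds of cells.
\begin{itemize}
\item Cells containing a tuple with product greater than $Q$. These involve only $O(Q/T^2)$ values of $q\le Q$.
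\item Cells in which some $p_i$ has fewer than $P_i^{3/4}$ possible values. The corresponding interval contains $O(P_i^{3/4})$ primes of $I_i$, and there are $O(T^3)$ intervals. So these cells involve $O(QT^3e^{-u/4})$ values of $q$.
\end{itemize}
By \eqref{eq:count} this loses probability $O(1/T)$.

Conditionally on a remaining cell, the primes $p_i$ are independent, and $p_i$ is uniform on a set of at least $P_i^{3/4}$ primes. Let $\sigma$ be the component of $\bx$ modulo $q_0$. Let $\bx_i$ be its component modulo $p_i$, and $z_i=(p_i,\bx_i)$. Then $\sigma,z_1,\dots,z_{m+1}$ are independent. We write $\ell=p_{m+1}$.

In each cell fix a factorization $q_0=q_*r_1\cdots r_J$, where the primes $r_1>\dots>r_J$ lie in distinct sets $I'_j$. Start with the modulus $q_*$, and adjoin $r_1,\dots,r_J,p_1,\dots,p_m$ in this order. Let $\cH$ be the event that $g\Lambda(q',x)$ and $g\Lambda(q',x')$ have height at most $H$ for every modulus $q'$ in this chain. Let $\cH_0$ be the same event for the part of the chain ending at $q_0$.

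Every $q'$ equals $q/s$, where $s\le Q^\theta$ is a product of primes from distinct sets $I_i,I'_j$. By \eqref{eq:count}, the total probability, over the remaining cells, that $\cH$ fails is at most
\[
2E(H)\sum_s\frac{|\cQ(Q/s)|}{|\cQ(Q)|}\ll E(H)\sum_s\frac1s\ll e^{C_1J}E(H).
\]
So \eqref{eq:goal} will follow once we prove, conditionally on each remaining cell, that
\begin{equation}\label{eq:cell}
|\EE\,\Xi|\ll e^{-c_1J}+\Pr(\cH^c).
\end{equation}
From now on we work in one such cell.

For each sublattice of finite index in $\Z^n$, fix a basis matrix $B$ with $\det B>0$ such that the columns of $gB$ have lengths comparable to the successive minima of $gB\Z^n$. Put $\overline B=(\det B)^{-1/n}gB\in G$. If $\hgt(gB\Z^n)\le H$, Minkowski's second theorem gives $\|\overline B^{\pm1}\|\le H^n$.

If $B$ is the basis of $\Lambda(q',x)$ and $p\nmid q'$, then
\begin{equation}\label{eq:step}
\Lambda(q'p,x)=B\,\Lambda(p,xB).
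\end{equation}
So adjoining $p$ replaces the pair of bases $\bB$ by $\bB\bh$, where $\bh$ is a pair of bases at $(p,\bx\bB)$. When the heights before and after this step are at most $H$, we have $\|\bh\|\le H^{2n}p^{1/n}$, and $\bh$ is a short basis. Let $\bB_0$ be the pair of bases at $q_0$, and let $\bB_i=\bB_0\bh_1\cdots\bh_i$ be the pair at $q_0p_1\cdots p_i$.

\subsection{Avoiding hypersurfaces}
For $U=U_{a,b}\in\mathcal U$, define a set of forms depending on $\sigma$ by
\[
\mathcal C_U(\sigma)=\{\bB_0\psi:\ \psi\in U\text{ integral},\ 0<\|\psi\|\le e^{\sqrt T}\}
\]
if $\cH_0$ holds, and by $\mathcal C_U(\sigma)=\emptyset$ otherwise. As $\|g\|\le Q$, these forms have norm $Q^{O(1)}$.

\begin{lemma}\label{lem:first}
There is $\tau\ll e^{-\eta'J/2}$ such that for every nonzero linear functional $\lambda$ on $U$,
\[
\Pr\bigl(\mathcal C_U(\sigma)\cap\ker\lambda\ne\emptyset\bigr)\le\tau .
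\]
\end{lemma}

\begin{proof}
Condition on $\bx$ modulo $q_*$, and let $\bB_*$ be the pair of bases at $q_*$. The outcomes in the event give a set of paths with primes $r_1,\dots,r_J$. Every nonzero $\psi$ generates $U$. So Lemma~\ref{lem:tree} applies to this set, with the functional $\lambda\circ\bB_*$. By Lemma~\ref{lem:trap}(a), given the earlier steps, the attached tensor is trapped at the next step with probability at most $1-\eta'$. Summing over the possible sets of exceptional steps, we get the bound $(J+1)^d(1-\eta')^{J-d}$.
\end{proof}

The next lemma uses the randomness of $p_i$ to obtain a saving of a power of $P_i$, outside an event of small probability. Say that a form $\psi$ \emph{vanishes at} $z=(p,\bx)$ if $\psi(\bx)\equiv0\bmod p$.

\begin{lemma}\label{lem:transfer}
For $1\le i\le m$ there are sets $\Sigma_i(\sigma)$ of values of $z_i$ such that $\Pr(z_i\in\Sigma_i(\sigma))\ll\tau+1/u$, and such that for all $\sigma$, all $U=U_{a,b}\in\mathcal U$ and all $\psi\in\mathcal C_U(\sigma)$,
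\begin{equation}\label{eq:transfer}
\Pr\bigl(z_i\notin\Sigma_i(\sigma),\ \psi\text{ vanishes at }z_i\bigm|\sigma\bigr)\le P_i^{-1/(2d)} .
\end{equation}
\end{lemma}

\begin{proof}
It suffices to treat one $U$ and then take a union. Write $P=P_i$ and $s=\dim U$. Given $\sigma$, start with $\Sigma(\sigma)$ empty. As long as some $\psi\in\mathcal C_U(\sigma)$ violates \eqref{eq:transfer}, put $\psi$ in a list $\mathcal L(\sigma)$ and add its zero set to $\Sigma(\sigma)$. This stops with $|\mathcal L(\sigma)|\le P^{1/(2d)}$, and then \eqref{eq:transfer} holds.

For a value $z=(p,\bx)$ of $z_i$, let $\pi(z)=\Pr(z\in\Sigma(\sigma))$. When $z\in\Sigma(\sigma)$, fix $\psi(\sigma,z)\in\mathcal L(\sigma)$ vanishing at $z$. Take independent copies $\sigma_1,\dots,\sigma_s$ of $\sigma$. Consider the event that $z$ lies in every $\Sigma(\sigma_j)$ and the forms $\psi(\sigma_j,z)$ are linearly independent. For fixed $z$, applying Lemma~\ref{lem:first} to one $\sigma_j$ at a time shows that this event has probability at least $(\pi(z)-\tau)_+^s$.

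On this event the $s$ forms are a basis of $U$ with a common zero modulo $p$. So $p$ divides the determinant of their coefficients, which is a nonzero integer of size $Q^{O(1)}$. For fixed $\sigma_1,\dots,\sigma_s$, the lists give at most $P^{1/2}$ such determinants, and hence $O(TP^{1/2})$ possible primes. Averaging over $z_i$, we obtain
\[
\EE\,(\pi(z_i)-\tau)_+^s\ll TP^{-1/4}.
\]
Since $P\gg e^{u}$, H\"older's inequality gives $\EE\,\pi(z_i)\le\tau+O(1/u)$.
\end{proof}

Let $\cG$ be the event that $\cH$ holds and $z_i\notin\Sigma_i(\sigma)$ for all $i\le m$. It does not involve $z_{m+1}$, and
\begin{equation}\label{eq:good}
\Pr(\cG^c)\ll\Pr(\cH^c)+\tau+1/u .
\end{equation}
From now on we also condition on $\sigma$. Group the $m$ steps into $K$ blocks:
\[
\zeta_j=(z_{(j-1)D+1},\dots,z_{jD}),\qquad \bg_j=\bh_{(j-1)D+1}\cdots\bh_{jD}\qquad(1\le j\le K).
\]

\begin{lemma}\label{lem:block}
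For all values of $\zeta_1,\dots,\zeta_{j-1}$ and every nonzero rational test form $\Phi$,
\[
\Pr\bigl(\cG\text{ and }\Phi(\bg_j)=0\bigm|\zeta_1,\dots,\zeta_{j-1}\bigr)\ll e^{-t_{jD}/(2d)} .
\]
\end{lemma}

\begin{proof}
The outcomes in the event give a set of paths of length $D$. Apply Lemma~\ref{lem:tree} with $U=U_*$, $\lambda=\Phi$ and $\psi$ the identity matrix. Along each path there is a step $i$ at which a tensor $w$, determined by the earlier steps, is trapped at $(p_i,\bx_i\bB_{i-1})$. It has order at most $2nD$ and is not fixed by $\bG$. By Lemma~\ref{lem:trap}(b), the form
\[
\bB_{i-1}\psi_w=\bB_0(\bh_1\cdots\bh_{i-1}\psi_w)
\]
vanishes at $z_i$. The form in parentheses has norm $\exp(O(u^{10m+1}))\le e^{\sqrt T}$. So $\bB_{i-1}\psi_w$ belongs to some $\mathcal C_U(\sigma)$, and it is determined by the earlier steps. Since $z_i\notin\Sigma_i(\sigma)$ on $\cG$, we can apply \eqref{eq:transfer} and sum over the $D$ values of $i$.
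\end{proof}

\subsection{Decoupling the blocks}
The set $\{\gamma\in G:\|\gamma^{\pm1}\|\le H^n\}$ has a subset $\mathcal N$ of size $H^{O(1)}$ such that each of its elements $\gamma$ satisfies $\|\gamma\beta^{-1}-1\|\le1/H$ for some $\beta\in\mathcal N$. On $\cG$, let $Z_K=(\beta,\beta')\in\mathcal N^2$ approximate $(\overline B_m,\overline B{}'_m)$ in this sense. Off $\cG$, let $Z_K$ be a symbol $*$. Define a function on $\Omega_\ell$ by
\[
\Psi_K(y,y')=f(\beta\Lambda(\ell,y))\,f(\beta'\Lambda(\ell,y')),
\]
with $\Psi_K=0$ if $Z_K=*$. Its mean is $\mathcal T_\ell f(\beta\Z^n)\,\mathcal T_\ell f(\beta'\Z^n)$. This is $O(1/u)$ by \eqref{eq:hecke}, because $\ell\ge e^u$.

Put $\by_j=\bx_{m+1}\bB_0\bg_1\cdots\bg_j\in\Omega_\ell$. By \eqref{eq:step} and the Lipschitz bound on $f$,
\begin{equation}\label{eq:start}
\EE\,\Xi=\EE\,\Psi_K(\by_K)+O\bigl(1/H+\Pr(\cG^c)\bigr).
\end{equation}

Let $N=\lceil u^5\rceil$. We enlarge the probability space and define $Z_{j-1}$ and $\Psi_{j-1}$ for $j=K,\dots,1$ in turn. If $Z_j=*$, put $Z_{j-1}=*$ and $\Psi_{j-1}=0$. Otherwise let $\nu_j$ be the conditional law of $\bg_j$ given $(\zeta_1,\dots,\zeta_{j-1},Z_j)$. Using fresh randomness, draw independent samples $\bg_j^{(1)},\dots,\bg_j^{(N)}$ from $\nu_j$, and put
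\[
Z_{j-1}=(Z_j,\bg_j^{(1)},\dots,\bg_j^{(N)}),\qquad
\Psi_{j-1}(\by)=\frac1N\sum_{s=1}^N\Psi_j(\by\bg_j^{(s)}).
\]
Thus $Z_j\ne*$ exactly on $\cG$. The function $\Psi_j$ is bounded by $1$ and is determined by $Z_j$ and $\ell$. The variable $z_{m+1}$ is independent of all the $\zeta_j$ and $Z_j$ jointly. Conditionally on $(z_{m+1},\zeta_1,\dots,\zeta_{j-1},Z_j)$, both $\Psi_j(\by_j)$ and $\Psi_{j-1}(\by_{j-1})$ therefore have expectation $(\nu_j\Psi_j)(\by_{j-1})$, or $0$ if $Z_j=*$. Hence
\begin{equation}\label{eq:telescope}
\EE\,\Psi_K(\by_K)=\EE\,\Psi_0(\by_0).
\end{equation}

\begin{lemma}\label{lem:final}
Outside an event of probability $O(1/u)$, either $Z_K=*$, or for every $j$
\[
\rho_\ell(\nu_j)\le\ell^{-\delta}\qquad\text{and}\qquad\sup|\Psi_{j-1}-\nu_j\Psi_j|\le1/u .
\]
\end{lemma}

\begin{proof}
The point is that $Z_j$ has too few values to spoil Lemma~\ref{lem:block}. The measure $\nu_i$ is supported on values which $\bg_i$ takes on $\cG$. These are pairs of integral matrices of norm $\exp(O(ut_{(i-1)D+1}))$. So for $j<K$ the logarithm of the number of values of $Z_j$ is $O(Nut_{jD+1})$, and for $j=K$ it is $O(\sqrt u)$. In both cases it is $O(t_{jD}/u)$.

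Fix $\zeta_1,\dots,\zeta_{j-1}$. Call a value $Z\ne*$ of $Z_j$ \emph{bad} if the corresponding $\nu_j$ gives mass greater than $e^{-u^3}$ to the zero set of some nonzero rational test form. By Lemma~\ref{lem:block}, each bad value has conditional probability $O(e^{u^3-t_{jD}/(2d)})$. Since $t_{jD}\ge u^{10}$, all bad values together have probability $O(1/u)$.

If $Z_j$ is not bad, Corollary~\ref{cor:gap} applies to $\nu_j$ with $P=P_{m+1}\le e^{u^2}$. The prime $\ell$ is independent of $\nu_j$ and uniform on at least $P^{3/4}$ primes. So the first inequality fails with probability $O(TP^{-1/4})=O(1/u)$.

Finally, condition on $(\ell,\zeta_1,\dots,\zeta_{j-1},Z_j)$ and apply Hoeffding's inequality at each point of $\Omega_\ell$. The second inequality fails with probability at most
\[
2|\Omega_\ell|\,e^{-N/(2u^2)}\le2e^{2nu^2-u^3/2}=O(1/u).\qedhere
\]
\end{proof}

\begin{proof}[Completion of the proof of Theorem~\ref{thm:main}]
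Suppose that the inequalities of Lemma~\ref{lem:final} hold for every $j$. The operators $\nu_j$ do not increase the supremum norm, so $\Psi_0$ differs from $\nu_1\cdots\nu_K\Psi_K$ by at most $K/u$ everywhere. At every point, the latter function differs from the mean of $\Psi_K$ by at most
\[
|\Omega_\ell|^{1/2}\ell^{-K\delta}\le\ell^{-1}.
\]
That mean is $O(1/u)$. So $\sup|\Psi_0|\ll1/u$. If instead $Z_K=*$, then $\Psi_0=0$. It follows that $\EE\,\Psi_0(\by_0)\ll1/u$.

By \eqref{eq:start} and \eqref{eq:telescope}, conditionally on $\sigma$ we have $|\EE\,\Xi|\ll1/u+\Pr(\cG^c)$. Averaging over $\sigma$ and using \eqref{eq:good} gives \eqref{eq:cell}. This proves \eqref{eq:goal}, and with it the theorem.
\end{proof}

\end{document}
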